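\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\csi{\kappa_{\rm i}}
\def\csr{\kappa_{\rm r}}
\def\D{{\rm d}}

\begin{document}

\title{Nonmeromorphic traveling waves of the complex Ginzburg-Landau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The known exact traveling waves of the cubic and quintic complex Ginzburg-Landau equations have a meromorphic squared modulus, and that class has been exhausted.
We give in closed form three bounded patterns of the quintic equation which lie outside it: a hole, a pulse on a nonzero background, and a bound state of two dark solitons.
We also weaken meromorphy to the assumption that the squared modulus obeys some autonomous algebraic differential equation of order less than three.
For all values of the parameters, such waves solve finitely many first order equations, and they are meromorphic unless a positive Fuchs index is rational.
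\end{abstract}

\maketitle

\section{Introduction}

The envelope of a weakly nonlinear wave in a medium with gain and loss is commonly described by the complex Ginzburg-Landau equation (CGL)
\begin{equation}
i A_t+pA_{xx}+q|A|^2A+r|A|^4A-i\gamma A=0,
\label{CGL}
\end{equation}
with $p,q,r$ complex and $\gamma$ real.
It applies to convection, lasers and optical fibers, among other systems \cite{AK}, and much of its dynamics is organized by fronts, pulses, sources, sinks and holes \cite{vSH}.

We consider the two dissipative cases, CGL5 ($r/p$ not real) and CGL3 ($r=0$, $q/p$ not real), and their traveling waves
\begin{equation}
A=a(\xi)\,e^{-i\omega t+i\csr\xi/2},\quad \xi=x-ct,\quad M=|a|^2,
\label{TW}
\end{equation}
with $c,\omega$ real and $M$ nonconstant.
The real parameters are those of Ref.~\cite{Letter},
\begin{equation}
\begin{gathered}
\frac qp=d_r+id_i,\quad \frac rp=e_r+ie_i,\quad \frac cp=\csr-i\csi,\\
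\frac{\gamma+i\omega}{p}=g_r+ig_i-\frac{\csr\csi}{2}-\frac{i\csr^2}{4}.
\end{gathered}
\label{notation}
\end{equation}

Six exact waves were first found by various direct assumptions: a pulse, a front and a source for CGL3 \cite{HS,NB}, and likewise for CGL5 \cite{vSH,MCC}.
In each of them $M$ is meromorphic on $\mathbb C$.
Following an idea of Eremenko \cite{Eremenko}, Conte and Ng \cite{CN} proved that every meromorphic $M$ is elliptic or degenerate elliptic.
It then obeys a first order ordinary differential equation (ODE), called a subequation \cite{MC}, of degree at most four.
On this basis Conte, Musette, Ng and Wu discovered a defect and two bound states of dark solitons \cite{Letter}, and closed the list of meromorphic waves at eleven entries \cite{Article}.

Any further exact wave must be nonmeromorphic, and Ref.~\cite{Letter} leaves the search for such waves open.
Multivalued closed forms are known when a Raman term $A\,\partial_x|A|^2$ is added to (\ref{CGL}), see Ref.~\cite{Nisha} and its extension in Ref.~\cite{Review}.
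To our knowledge, none has been found for CGL3 or CGL5 themselves.

In the present work we show that such waves exist, and we locate the parameters at which they can occur.
We obtain three bounded homoclinic CGL5 patterns whose $M$ has square root branch points in the complex plane.
They require five real constraints, as many as the patterns of Ref.~\cite{Letter}.
We also extend the finiteness result of Refs.~\cite{CN,Article} from meromorphic waves to all waves obeying an autonomous algebraic ODE of order one or two, of any degree.

Section \ref{secMethod} states the general results and Section \ref{secPatterns} presents the patterns.
The proofs are in the Appendices.

\section{The method}
\label{secMethod}

The starting point is that a subequation need not have singlevalued solutions.
It can be shared with CGL as soon as CGL admits algebraic branch points, and this happens for a countable set of values of $e_r/e_i$ (CGL5) or $d_r/d_i$ (CGL3).

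The reduction (\ref{TW}) gives $a''-\csi a'+P(M)a=0$, where $P=P_r+iP_i$ and
\[
P_r=e_rM^2+d_rM+g_i,\qquad P_i=e_iM^2+d_iM-g_r.
\]
With $J={\rm Im}(\bar aa')$, this is equivalent, wherever $M>0$, to
\begin{equation}
\begin{gathered}
J'=\csi J-MP_i,\\
J^2=\tfrac12M(M''-\csi M')-\tfrac14M'^2+M^2P_r .
\end{gathered}
\label{real}
\end{equation}
Eliminating $J$ yields a third order ODE for $M$ \cite{MC}.
We call a wave \textit{reducible} if $F(M,M',M'')=0$ for some nonzero polynomial $F$ with constant coefficients.
All meromorphic waves are reducible \cite{CN}.
This notion is close to that of algebraic traveling wave of Gasull and Giacomini \cite{GG}.

To treat both equations together, let $(s,f)=(1,r/p)$ for CGL5 and $(s,f)=(2,q/p)$ for CGL3, with $f=f_r+if_i$.
Near a movable singularity $\xi_0$ one has $a\sim a_0\chi^{-s/2+i\alpha}$, $\chi=\xi-\xi_0$, where \cite{CT,MCC}
\begin{equation}
\alpha^2-(s+1)\frac{f_r}{f_i}\,\alpha-\frac{s(s+2)}4=0 .
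\label{alpha}
\end{equation}
Both roots are real and nonzero.
The Fuchs indices other than $-1$ are
\begin{equation}
j_{1,2}=
\begin{cases}
\frac12\left(5\pm\sqrt{1-32\alpha^2}\right)&\text{(CGL5)},\\[2pt]
\frac12\left(7\pm\sqrt{1-24\alpha^2}\right)&\text{(CGL3)}.
\end{cases}
\label{indices}
\end{equation}
We call $\alpha$ \textit{resonant} if $j_1,j_2$ are rational, a situation familiar from the weak Painlev\'e property \cite{RDG}.
One root of (\ref{alpha}) has $\alpha^2\ge3/4$, so at most one root is resonant.

\begin{theorem}
\label{thGeneral}
Fix any values of $p,q,r,\gamma,c,\omega$ for CGL3 or CGL5.

(i) Every reducible wave obeys a subequation, i.e.~an irreducible polynomial relation $F(M,M')=0$.

(ii) If neither root of (\ref{alpha}) is resonant, every reducible wave is meromorphic.
This holds in particular for $|e_r/e_i|<23\sqrt2/16$ (CGL5) and for $|d_r/d_i|<47\sqrt6/36$ (CGL3).

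(iii) If $\alpha$ is resonant, there are finitely many subequations, and their degree in $M'$ is at most $N(N+1)$, with $N=\lceil100/\alpha^2\rceil$.
\end{theorem}

Thus, outside a countable set of values of $f_r/f_i$, the list of Ref.~\cite{Article} contains all reducible waves.
The exception is a real one, as shown by the simplest resonance $j_1=j_2=5/2$.

\begin{theorem}
\label{thEven}
Let $\csi=0$, and consider the nonmeromorphic waves with $M$ even and a subequation of degree at most four in $M'$.
CGL3 has none.
For CGL5 they are exactly the three bounded patterns of Section \ref{secPatterns} and one wave which blows up at a finite $\xi$.
\end{theorem}

The proofs regard a subequation as a compact Riemann surface and study the Puiseux series at the poles of $M$, as Demina does for planar systems \cite{Demina}.

\section{The new analytic patterns}
\label{secPatterns}

\subsection{CGL5, the branched subequation}

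Let $\alpha=\pm\sqrt2/8$, and take the parameters
\begin{equation}
\begin{gathered}
\csi=0,\qquad \frac{e_r}{e_i}=\mp\frac{23\sqrt2}{16},\\
\frac{d_r}{d_i}=\mp\sqrt2\,(11-3\sqrt{10}),\qquad
\frac{g_i}{g_r}=\pm\frac{44-\sqrt{10}}{12\sqrt2},\\
g_r=-\frac{184-58\sqrt{10}}{3}\,\frac{d_i^2}{e_i},\qquad d_ie_i<0 .
\end{gathered}
\label{param}
\end{equation}
Define two numbers and two scales,
\begin{gather*}
\mu=\frac{7-2\sqrt{10}}9,\qquad \rho=4(1-\mu)=\frac{8(1+\sqrt{10})}9,\\
\Lambda=\frac{d_i}{(6\mu-9)e_i}>0,\qquad \nu=-\frac{8}{23}e_r\Lambda^2 .
\end{gather*}
Then $9\mu^2-14\mu+1=0$, and (\ref{param}) amounts to
\begin{equation}
\begin{aligned}
P_r&=\nu\left[-\frac{23}8\frac{M^2}{\Lambda^2}+(27-15\mu)\frac M\Lambda+30\mu-51\right],\\
P_i&=8\alpha\nu\left[\frac{M^2}{\Lambda^2}+(6\mu-9)\frac M\Lambda+15-9\mu\right].
\end{aligned}
\label{Pvalue}
\end{equation}
With the polynomials
\begin{equation}
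\begin{gathered}
R=(z-1)^2-\rho,\qquad S=z^2+z-\rho,\\
L=zS+3(z+1),
\end{gathered}
\label{RSL}
\end{equation}
the system (\ref{real}) is solved by (Appendix \ref{appCheck})
\begin{equation}
\begin{gathered}
M=\Lambda(z^2+\mu),\qquad J=-2\alpha\Lambda\,yL,\\
z'=yS,\qquad y^2=\nu R .
\end{gathered}
\label{solution}
\end{equation}
In terms of $w=M/\Lambda-\mu$, the subequation is
\begin{equation}
\begin{gathered}
\left(\frac{M'^2}{4\nu\Lambda^2}-w\,Q(w)\right)^2=4\rho^2w^3,\\
Q=w^3-(2+3\rho)w^2+(1+\rho+3\rho^2)w+\rho^2(1-\rho).
\end{gathered}
\label{subeq}
\end{equation}
It has degree four, like those of Ref.~\cite{Letter}.
However, its solutions expand at infinity in powers of $\chi^{1/2}$, so a search based on Laurent series cannot detect it.

The complex amplitude is elementary in $z$.
Let $z_{1,2}=(-1\pm\sqrt{1+4\rho})/2$ be the zeros of $S$, and
\[
\zeta=2\alpha(1-3\mu)=\pm\frac{\sqrt5-\sqrt2}3,\qquad
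\sigma=\frac{3-6\mu}{\sqrt{1+4\rho}},
\]
so that $\zeta^2=\mu$.
The identity $L=(3\mu-1)S+(z+2-3\mu)(z^2+\mu)$ turns $a'/a=(M'+2iJ)/(2M)$ into
\[
\frac{\D\log a}{\D z}=\frac1{z-i\zeta}-2i\alpha\,\frac{z+2-3\mu}{S}.
\]
Up to a constant phase, therefore,
\begin{equation}
\begin{aligned}
A={}&\sqrt\Lambda\,e^{-i\omega t+i\csr\xi/2}\,(z-i\zeta)\\
&\times|z-z_1|^{-i\alpha(1+\sigma)}\,|z-z_2|^{-i\alpha(1-\sigma)} .
\end{aligned}
\label{amplitude}
\end{equation}

It remains to integrate $z'^2=\nu RS^2$.
Since $\rho>1$ and $S(1\pm\sqrt\rho)=2\pm3\sqrt\rho$, the zeros of $R$ and $S$ alternate,
\[
z_2<1-\sqrt\rho<0<z_1<1+\sqrt\rho .
\]
A homoclinic orbit runs from a zero $z_\infty$ of $S$ to an adjacent zero $z_0$ of $R$ and back, provided $\nu R>0$ between them.
There are three such pairs $(z_0,z_\infty)$.
For each one, with $-1<\tau<1$,
\begin{equation}
\begin{gathered}
z=\frac{z_0-(2-z_0)B\tau^2}{1-B\tau^2},\\
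\frac{k\xi}2={\rm artanh}\,\tau+\frac C\beta\arctan(\beta\tau),
\end{gathered}
\label{kepler}
\end{equation}
where
\begin{gather*}
B=\frac{z_\infty-z_0}{z_\infty+z_0-2},\qquad
C=\frac{z_\infty-z_0}{z_\infty+z_0+1},\\
\beta^2=C-B-BC,\qquad k^2=\nu(1+4\rho)R(z_\infty).
\end{gather*}
In the three cases $B<1$, $C>-1$ and $\beta^2>0$ (Table \ref{table}).
Hence $\tau\mapsto\xi$ is a diffeomorphism onto the real line, $A$ is smooth and bounded, and $M$ approaches its limit like $e^{-|k\xi|}$.

None of these waves is meromorphic.
Indeed, $z$ is a polynomial in $M$ and $M''$ by (\ref{Mpp}), so it would be meromorphic with $M$.
The equation $z'^2=\nu RS^2$, of degree six in $z$, allows no pole, and a nonconstant solution never takes the equilibrium values $z_1,z_2$.
This contradicts Picard's theorem.

The coefficient $p$ is arbitrary, and (\ref{notation}) then gives $q,r,\gamma,\omega$.
The constraint $\csi=0$ makes the patterns stationary for nonreal $p$ and leaves $c$ free for real $p$.
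In the latter case, choosing the sign of $\alpha$ so that $pe_i>0$ gives linear loss, cubic gain and quintic loss, the usual setting of a subcritical bifurcation.

\subsection{CGL5, hole and pulse on a background}

For $e_r<0$, the only homoclinic orbit is $(z_0,z_\infty)=(1-\sqrt\rho,z_2)$.
Along it $z$ stays negative, and $M$ is a single well with $\min M:M(\infty)=1:6.75$.

For $e_r>0$, the pair $(1+\sqrt\rho,z_1)$ gives a single hump above a nonzero background, with $M(\infty):\max M=1:3.77$.

\subsection{CGL5, bound state of two dark solitons}

For $e_r>0$ there is a second orbit, $(1-\sqrt\rho,z_1)$.
It crosses $z=0$ twice, so $M$ has two equal minima $\Lambda\mu$ on either side of a local maximum, with
\[
\min M:M(0):M(\infty)=1:12.4:30.5 .
\]
Bound states of dark solitons are known numerically in CGL5 \cite{ACM}.
The two exact ones of Ref.~\cite{Letter} overshoot their background, whereas this one stays below it everywhere.
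It coexists with the above pulse, for the same coefficients and the same background amplitude.

\section{Conclusion}

CGL5 possesses bounded closed form traveling waves beyond the meromorphic ones.
Conversely, away from the resonant values, a wave absent from the meromorphic list obeys no autonomous algebraic ODE of order less than three.
This applies for instance to the CGL3 homoclinic hole observed by van Hecke \cite{vH}.

Two questions remain open.
We have not studied the stability of the new patterns.
At resonant values, the reducible waves are not enumerated beyond Theorem \ref{thEven}: the bound in Theorem \ref{thGeneral} makes this a finite problem for each resonance, but it is too large for practical use.

\appendix

\section{Details on the three patterns}
\label{appCheck}

For $\csi=0$, the system (\ref{real}) reads
\[
J'=-MP_i,\qquad E\equiv\tfrac14M'^2+J^2-\tfrac12MM''=M^2P_r .
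\]
It is homogeneous in $\Lambda$ and $\nu$, so we set both to one.
For later use we leave $\mu$, $b$, $\alpha\ne0$ and $\rho\ne0$ free and substitute
\begin{equation}
\begin{gathered}
M=z^2+\mu,\qquad z'=yS,\qquad y^2=R,\\
J=-\alpha M'+b\,y(z+1).
\end{gathered}
\label{ansatz}
\end{equation}
One has $y'=(z-1)S$ and the expansions
\begin{align*}
RS^2&=Q(z^2)-2\rho z,\\
RS(z+1)&=z^5-2(1+\rho)z^3-\rho z^2\\
&\quad+(1+\rho^2)z-\rho(1-\rho),\\
R(z+1)^2&=z^4-(2+\rho)z^2-2\rho z+1-\rho,\\
[y(z+1)]'&=2z^4-(2+3\rho)z^2+\rho z+\rho^2 .
\end{align*}
The first one gives $M'^2=4z^2RS^2$, hence (\ref{subeq}), and
\begin{equation}
\begin{aligned}
M''={}&8z^6-6(2+3\rho)z^4+4(1+\rho+3\rho^2)z^2\\
&-6\rho z+2\rho^2(1-\rho).
\end{aligned}
\label{Mpp}
\end{equation}
Both $J'$ and $E$ must be even in $z$.
The odd part of $J'$ is $(6\alpha+b)\rho z$.
Therefore $b=-6\alpha$, $J=-2\alpha yL$ and
\[
J'=-2\alpha(4z^2+4-\rho)\left[(z^2-\rho)^2-z^2\right].
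\]
The odd part of $E$ is then
\[
\rho z\left[(1-32\alpha^2)z^2+3\mu-24\alpha^2(4-\rho)\right].
\]
It vanishes if and only if $32\alpha^2=1$ and $\rho=4(1-\mu)$.
With these values,
\begin{equation}
\begin{aligned}
J'={}&-8\alpha M\left[M^2+(6\mu-9)M+9\mu^2-23\mu+16\right],\\
8E={}&-23M^4+24(9-5\mu)M^3\\
&-(126\mu^2-436\mu+422)M^2\\
&-3(9\mu^2-14\mu+1)(9\mu^2-14\mu+9).
\end{aligned}
\label{final}
\end{equation}
So (\ref{ansatz}) solves a system (\ref{real}) exactly when the last product vanishes.
For $9\mu^2=14\mu-1$, (\ref{final}) gives (\ref{Pvalue}), which proves (\ref{solution}).

To check (\ref{kepler}), note that it implies
\begin{gather*}
R=\frac{4\rho B\tau^2}{(1-B\tau^2)^2},\qquad
S=S(z_0)\frac{(1-\tau^2)(1+\beta^2\tau^2)}{(1-B\tau^2)^2},\\
\frac k2\frac{\D\xi}{\D\tau}=\frac{(1+C)(1-B\tau^2)}{(1-\tau^2)(1+\beta^2\tau^2)} .
\end{gather*}
Therefore $z'^2/(RS^2)=k^2B/[(1+C)S(z_0)]^2=\nu$.

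\begin{table}[ht]
\caption{The three patterns. Entries are rounded values of the closed forms, with $\mu=0.07505$, $\rho=3.6998$, $\sigma=0.6415$.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lrrr}
 & Hole & Pulse & Bound state\\ \hline
sign of $e_r$ & $-$ & $+$ & $+$\\
$z_0$ & $-0.9235$ & $2.9235$ & $-0.9235$\\
$z_\infty$ & $-2.4874$ & $1.4874$ & $1.4874$\\
$B$ & $0.2890$ & $-0.5957$ & $-1.679$\\
$C$ & $0.6487$ & $-0.2654$ & $1.542$\\
$\beta$ & $0.4149$ & $0.4149$ & $2.410$\\
$k^2/|\nu|$ & $133.7$ & $54.70$ & $54.70$\\
$M(0)/\Lambda$ & $0.9279$ & $8.622$ & $0.9279$\\
$M(\infty)/\Lambda$ & $6.262$ & $2.287$ & $2.287$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Proof of Theorem \ref{thGeneral}}

The functions $U,V=(M'\pm2iJ)/(2M)$ obey
\begin{equation}
\begin{gathered}
M'=M(U+V),\qquad U'=-U^2+\csi U-P,\\
V'=-V^2+\csi V-\bar P,
\end{gathered}
\label{system}
\end{equation}
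where $\bar P=P_r-iP_i$.
We regard (\ref{system}) as a quadratic vector field on $\mathbb C^3$.
By (\ref{real}), $J^2$ is a polynomial in $M,M',M''$, and $2MP_iJ=2\csi J^2-(J^2)'$ with $P_i(M)\not\equiv0$.
Hence $\mathbb C(M,U,V)$ is the field generated by $M$ and its derivatives.
For each root $\alpha$ of (\ref{alpha}) we put $\ell=(s+1)\alpha/f_i$.

\subsection{There is no subequation of order two}

\begin{lemma}
\label{lemDarboux}
Up to a constant factor, $M$ is the only irreducible polynomial $H(M,U,V)$ which divides its derivative $H'$ along (\ref{system}).
\end{lemma}

\textit{Proof}.
Let $H$ be another one, with $H'=\Omega H$.
Put $M=\mathcal M^s$.
In the variables $(\mathcal M,U,V)$ the system is still quadratic, so $\Omega$ has degree at most one.
Let $H_D$ be the homogeneous part of $H$ of highest degree $D\ge1$.

If $H_D$ were proportional to $\mathcal M^D$, the coefficient of $U$ in $\Omega$ would be $D/s>0$.
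Restriction to $\mathcal M=0$, where $H\not\equiv0$, shows that this coefficient is $-\deg_UH(0,U,V)\le0$.
So $H_D(1,X+iY,X-iY)$ is not constant.
Its zeros form an invariant curve of the planar system obtained from the quadratic terms by setting $U,V=\mathcal M(X\pm iY)$,
\begin{equation}
\begin{aligned}
\dot X&=Y^2-(1+2/s)X^2-f_r,\\
\dot Y&=-(2+2/s)XY-f_i .
\end{aligned}
\label{planar}
\end{equation}

Adjoin to this curve its complex conjugate, and the images of both under $(X,Y)\to(-X,-Y)$.
The union is invariant, and has a real squarefree equation $h=0$ with $h$ even or odd.
Then $\dot h=\Omega_1h$ with $\Omega_1$ odd, hence linear and homogeneous.
The invariant lines of the quadratic part of (\ref{planar}) are given by $Y(X^2+Y^2)=0$.
So the top degree part of $h$ can be taken as $Y^{l_1}(X^2+Y^2)^{l_2}$, and
\[
\Omega_1=-\frac{2X}{s}\,\lambda,\qquad \lambda=(s+1)l_1+(s+2)l_2>0 .
\]

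We now evaluate $\Omega_1$ at an equilibrium, a classical device \cite{MNS}.
Take the root of (\ref{alpha}) with $\alpha^2\ge3/4$, for which $j_1,j_2$ are nonreal conjugates.
The point $(X,Y)=(-s/2,\alpha)/\sqrt\ell$ is an equilibrium of (\ref{planar}) with eigenvalues $j_{1,2}/\sqrt\ell$, and $\Omega_1=\lambda/\sqrt\ell$ there.
The ratio of the eigenvalues is not real.
By Poincar\'e's theorem the system is linear in suitable local coordinates $X_1,X_2$, and its only invariant analytic curves through the point are the two axes.
Thus $h$ is a unit times $X_1^{n_1}X_2^{n_2}$, with $n_1,n_2\in\{0,1\}$, and $\lambda=n_1j_1+n_2j_2$.
As $\lambda$ is real and positive, $\lambda=j_1+j_2=2s+3$, which forces $l_1=l_2=1$.

Hence $h=Y(X^2+Y^2)+h_1X+h_2Y$.
The coefficients of $Y^2$ and $X^2$ in $\dot h=\Omega_1h$ give $h_1=3f_i$ and $(3+4/s)h_1=f_i$.
This contradicts $f_i\ne0$. \hfill$\square$

For a reducible wave, $\mathbb C(M,U,V)$ has transcendence degree one or two.
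If it were two, the polynomial relations between $M,U,V$ would be the multiples of one irreducible polynomial, not proportional to $M$, and this polynomial would divide its derivative.
Lemma \ref{lemDarboux} excludes this, which proves (i).

\subsection{Singularities of a subequation}

Let $\Gamma$ be the compact Riemann surface with function field $\mathbb C(M,M')=\mathbb C(M,U,V)$.
The degree $m$ of the subequation in $M'$ is the number of poles of $M$ on $\Gamma$, counted with multiplicity.
At a point of $\Gamma$, let $n-1$ be the order of the differential $\D\xi=\D M/M'$.
If $n\le0$, the logarithmic derivative of every nonzero function is finite at that point.
If $n\ge1$, let $\chi$ be the primitive of $\D\xi$ vanishing at the point; then $\chi^{1/n}$ is a local coordinate.
Put $W=MUV$.

\begin{lemma}
\label{lemLocal}
(a) Where $M$ is finite, $M',J,W$ are finite and $n\le1$.

(b) At a pole of $M$, one has $n\ge1$ and $M\sim m_0\chi^{-s}$, with $m_0^{2/s}=\ell$ for one root $\alpha$ of (\ref{alpha}).
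If this root is not resonant, then $n=1$ and $m_0$ determines the Laurent series of $M,U,V$.
\end{lemma}

\textit{Proof}.
(a) If $n\le0$, the Riccati equations in (\ref{system}) show that $U,V$ are finite.
If $n\ge1$, they show that each of $U,V$ is finite or equivalent to $1/\chi$.
By $M'/M=U+V$, each infinite one contributes a factor $\chi$ to $M$, so $MU,MV,W$ are finite.
These functions and $M$ obey the polynomial system
\begin{gather*}
M'=MU+MV,\qquad (MU)'=W+\csi MU-MP,\\
(MV)'=W+\csi MV-M\bar P,\\
W'=2\csi W-P\,MV-\bar P\,MU .
\end{gather*}
By Cauchy's theorem they are holomorphic in $\chi$.
Since they generate the function field, $n=1$.

(b) Suppose that $n\le0$, or that $n\ge1$ and $\chi U$ or $\chi V$ is infinite.
In both cases $U,V$ are infinite, $V\sim-U$, $U'=o(U^2)$ and $V'=o(V^2)$.
Then $P\sim-U^2\sim-V^2\sim\bar P$, which contradicts $f_i\ne0$.

So $n\ge1$, and $\chi U$, $\chi V$, $\chi^2M^{2/s}$ have finite limits $u,v,\ell_0$, with
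\[
u(u-1)+f\ell_0=0,\qquad v(v-1)+\bar f\ell_0=0 .
\]
The exponent of $M$ is $u+v<0$, which excludes $\ell_0=0$.
Thus $u+v=-s$.
Writing $u,v=-s/2\pm i\alpha$ gives (\ref{alpha}) and $\ell_0=\ell$.

The vector $Z=(\chi U-u,\ \chi V-v,\ \chi^sM/m_0-1)$ is a Puiseux series with positive exponents, and
\begin{equation}
\chi Z'=\mathcal LZ+G(\chi,Z).
\label{BB}
\end{equation}
Here $G$ is a polynomial whose terms are divisible by $\chi$ or quadratic in $Z$, and
\[
\mathcal L=\begin{pmatrix}1-2u&0&2u(u-1)/s\\0&1-2v&2v(v-1)/s\\1&1&0\end{pmatrix}.
\]
The characteristic polynomial of $\mathcal L$ is
\[
(j+1)\left[(j-s-1)(j-s-2)+4(s+1)\alpha^2/s\right],
\]
with roots $-1,j_1,j_2$, none of which is a positive integer.
If $n\ge2$, then $Z$ contains a noninteger power of $\chi$.
By (\ref{BB}) the lowest such exponent is an eigenvalue of $\mathcal L$, so $\alpha$ is resonant.
If $n=1$, (\ref{BB}) determines all the coefficients recursively. \hfill$\square$

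If $n\le1$ everywhere, $\D/\D\xi$ is a holomorphic vector field on the compact surface $\Gamma$.
Its flow then exists for all complex $\xi$, and $M$ is meromorphic on $\mathbb C$.
By Lemma \ref{lemLocal} this is the case when no root is resonant.
Resonance requires $\alpha^2\le1/32$ (CGL5) or $\alpha^2\le1/24$ (CGL3), and (\ref{alpha}) converts these inequalities into the stated thresholds.
This proves (ii).

\subsection{Finiteness in the resonant case}

Let $\alpha$ be resonant, so that $s+1<j_{1,2}<s+2$.
A sum $n_0+n_1j_1+n_2j_2$ with nonnegative integer coefficients is then an eigenvalue of $\mathcal L$ only if it consists of the single term $j_1$ or $j_2$.
For each of the $2/s$ values of $m_0$, (\ref{BB}) therefore has a formal power series solution in $\chi$, $c_1\chi^{j_1}$, $c_2\chi^{j_2}$, with $c_1,c_2$ arbitrary.
(If $j_1=j_2$, the eigenspace is a line and we omit $c_2$.)
Every Puiseux solution is obtained in this way, because the leading term of the difference of two solutions is an eigenvector of $\mathcal L$ times $\chi^{j_1}$ or $\chi^{j_2}$.

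We build an auxiliary polynomial by counting dimensions.
Give $M,M',J,W$ the weights $s,s+1,s+1,s+2$.
The monomials $M^{n_0}M'^{n_1}W^{n_2}$ and $JM^{n_0}M'^{n_1}W^{n_2}$ are linearly independent polynomials in $M,U,V$.
Comparison with the volume of a simplex shows that at least
\[
\frac{(N-s-1)^3}{3s(s+1)(s+2)}
\]
of them have weight at most $N$.
For a linear combination $H$ of these, $\chi^NH$ is a power series in $\chi$, $c_1\chi^{j_1}$, $c_2\chi^{j_2}$.
We require all its terms with $n_0+n_1j_1+n_2j_2\le N+1$ to vanish, for the $2/s$ values of $m_0$.
The number of these linear conditions is at most
\[
\frac2s\,\frac{(N+2+j_1+j_2)^3}{6j_1j_2}=\frac{(N+2s+5)^3}{3sj_1j_2}.
\]
For $N\ge100/\alpha^2$, the number $\epsilon=(3s+6)/(N-s-1)$ is at most $\alpha^2/8$, so
\[
(1+\epsilon)^3<1+\frac{\alpha^2}2\le1+\frac{4\alpha^2}{s(s+2)}=\frac{j_1j_2}{(s+1)(s+2)} .
\]
There are thus more unknowns than conditions.
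We obtain a nonzero polynomial $H(M,U,V)$ of degree at most $N$ which is $O(\chi)$ at every resonant pole of every $\Gamma$.

Suppose that $H\not\equiv0$ on $\Gamma$.
By Lemma \ref{lemLocal}, $H$ can have poles only at the nonresonant poles of $M$, each of order at most $N$.
There must be such a pole, since otherwise $H$ would be holomorphic on $\Gamma$ and have a zero.
A Laurent series determines both $\Gamma$ and the point, so there are at most $2/s$ nonresonant poles among all the surfaces.
Hence at most $2/s$ surfaces are of this kind.
On each one, equating the numbers of zeros and poles of $H$ shows that the sum of $n$ over the resonant poles is at most $2N/s$.
Therefore $m\le2N+2$.

Suppose instead that $H\equiv0$ on $\Gamma$.
Then some irreducible factor $H_1$ of $H$, not proportional to $M$, vanishes on $\Gamma$, and so does $H_1'$.
These two polynomials have degrees at most $N$ and $N+1$, and are coprime by Lemma \ref{lemDarboux}.
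By B\'ezout's theorem their common zeros contain finitely many curves, each of degree at most $N(N+1)$.
The degree of the curve bounds $m$, and (iii) follows. \hfill$\square$

\section{Proof of Theorem \ref{thEven}}

The waves of Section \ref{secPatterns} have the stated properties, so only the converse needs proof.
The change $\xi\to-\xi$ induces an involution $\iota$ of $\Gamma$ which preserves $M$ and reverses $M'$, $J$ and $\D\xi$.
Since $M$ is not meromorphic, some pole has $n\ge2$, and this pole contributes $sn$ to $m\le4$.

For CGL3, it is then the only pole, and $n=2$.
The involution fixes it and multiplies $\chi^{1/2}$ by $\pm1$ at leading order.
It cannot reverse $\chi$, a contradiction.

For CGL5, $\iota$ changes $m_0$ into $-m_0$ and fixes no pole.
So there are exactly two poles, exchanged by $\iota$, both with $n=2$.
This requires $j_1=j_2=5/2$.
At one of them, the first noninteger term of $M$ is $m_0c_1\chi^{3/2}$, and $c_1\ne0$ because the eigenvector of $\mathcal L$ has a nonzero third component.
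The equation $J'=-MP_i$ with $e_im_0^2=2\alpha$ gives the corresponding term $-12\alpha m_0c_1\chi^{1/2}$ of $J$.
The double poles cancel in $K=J+\alpha M'$, and for some constants $k_0,k_1$,
\begin{equation}
\begin{gathered}
K=k_1M+k_0-\tfrac{21}2\alpha m_0c_1\chi^{1/2}+O(\chi),\\
M'=(\text{quadratic polynomial in }M)+O(\chi^{1/2}).
\end{gathered}
\label{Kexp}
\end{equation}
The odd function $K$ is not constant, and it is finite away from the two poles.
Hence $k_1\ne0$.

The even function $z=K^2-(k_1M+k_0)^2$ therefore has one simple pole, and no other pole, on the quotient $\Gamma/\iota$.
So this quotient is a sphere with coordinate $z$.
Every even function which is finite away from the poles of $M$ is a polynomial in $z$.
After a translation of $z$, we have $M=\Lambda(z^2+\mu)$, with $\Lambda,\mu$ complex for the moment.

By Lemma \ref{lemLocal}(a), $z'$ is finite away from the poles.
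Thus $z'^2$, $Kz'$ and $K^2$ are polynomials in $z$ of degrees $6$, $5$ and $4$.
Consequently $z'^2=\nu RS^2$ and $K^2\propto RS_1^2$, where $R,S,S_1$ are monic and $R$ is squarefree.
The odd function $z'$ is not a polynomial in $z$, so $R$ has degree $2$ or $4$.
By (\ref{Kexp}), $RS^2$ contains neither $z^5$ nor $z^3$, while $RS_1^2$ contains $z$ but not $z^3$.

If $\deg R=4$, then $S_1=1$ and the absence of $z^5$ forces $S=z$.
But then $RS^2$ contains $z^3$, which is impossible.
So $R=(z-h)^2-\rho$ and $S_1=z+h$.
The coefficient of $z$ in $RS_1^2$ is $-2h\rho\ne0$, and we rescale $z$ to make $h=1$.
The absence of $z^5$ and $z^3$ in $RS^2$ now gives $S=z^2+z-\rho$.

Up to the scales $\Lambda,\nu$, this is the assumption (\ref{ansatz}), so (\ref{final}) holds and its last product vanishes.
The real number $d_re_i/(d_ie_r)$ equals $-\frac{24}{23}(9-5\mu)/(6\mu-9)$, so $\mu$ is real, and $\mu=(7\pm2\sqrt{10})/9$.
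Then $\Lambda$ and $\nu$ are real, $z$ is real by (\ref{Mpp}), and $\Lambda>0$ because $M\ge0$.

Evenness requires $z(0)$ to be a real zero of $R$.
Hence $\rho>0$, which selects $\mu=(7-2\sqrt{10})/9$.
The two signs of $\nu$ and the two zeros of $R$ give four waves.
Three of them are the patterns of Section \ref{secPatterns}.
In the fourth one, $\nu>0$ and $z(0)=1+\sqrt\rho$, and $z$ reaches infinity at a finite $\xi$. \hfill$\square$

\end{document}
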